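\documentclass[oneside]{article}
\usepackage[a4paper,margin=3.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}

\renewcommand\leq\leqslant
\renewcommand\geq\geqslant
\newcommand\tr{\operatorname{tr}}
\newcommand\esp{\mathbb E}
\newcommand\eps{\varepsilon}
\newcommand\bA{\mathbf A}
\newcommand\bD{\mathbf D}
\newcommand\cD{\mathcal D}
\newcommand\cU{\mathcal U}
\newcommand\cE{\mathcal E}

\title{One transposition proves asymptotic freeness\\ over the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Au, C\'ebron, Dahlqvist,
Gabriel and Male on the asymptotic freeness over the diagonal of independent
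permutation invariant random matrices. The proof is an induction on the length
of a word, using one transposition and H\"older's inequality in place of the
expansion into graph sums. It gives more than the original statement: the
convergence is uniform over all bounded diagonal coefficients, which may thus
depend arbitrarily on the matrices. By truncation, the operator norm bound can
be replaced by a bound on moments.
\end{abstract}

\section{Introduction}

The joint spectral behavior of large independent random matrices is largely
decided by their symmetries. Two cases stand out.
\begin{enumerate}
\item Invariance under unitary conjugation leads to free independence, as
discovered by Voiculescu \cite{Voi91}. One way to see this is to perturb a Haar
unitary matrix and to argue by induction on the length of a word
\cite[Section 5.4]{AGZ}.
\item Invariance under conjugation by permutation matrices leads to freeness
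with amalgamation over the diagonal matrices, as discovered by Au, C\'ebron,
Dahlqvist, Gabriel and Male \cite{ACDGM}. Their proof rests on the
combinatorics of Male's traffics \cite{Male}.
\end{enumerate}
In this note we show that the second result also follows from a perturbation
and an induction on the length.

\subsection{Background}

Let $\cD_N$ be the algebra of $N\times N$ complex diagonal matrices. For an
$N\times N$ matrix $M$, we write $\Delta M\in\cD_N$ for its diagonal part,
$\mathring M=M-\Delta M$ for its off-diagonal part, $\|M\|$ for its operator
norm and $\tr M=\frac1N\sum_iM(i,i)$ for its normalized trace. Algebras
containing $\cD_N$ are \emph{free over the diagonal} if
$\Delta[\mathring M_1\cdots\mathring M_n]=0$ whenever each $M_r$ is taken from
one of them, with consecutive factors taken from different ones.

The asymptotic form of this relation was found by Shlyakhtenko \cite{Shl} for
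Gaussian band matrices, while the asymptotic freeness of uniform permutation
matrices goes back to Nica \cite{Nica}. The proof of the general theorem in
\cite{ACDGM} expands a trace over the quotients of a graph, and estimates each
quotient through its graph of colored components, M\"obius inversion, and the
bound of Mingo and Speicher \cite{MS} in terms of two-edge connected
components. Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli and
Nelson \cite{CdS} extended the method to graph products, and obtained almost
sure convergence for deterministic coefficients. Imbert \cite{Imb} recently
derived rates of convergence for resolvents, again from traffic moments. We are
not aware of an earlier proof that avoids graph expansions.

\subsection{Asymptotic freeness over the diagonal}

A family of $N\times N$ random matrices is \emph{permutation invariant} if its
joint law is preserved when all its members are conjugated by the same
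permutation matrix. We consider families
$\bA_{N,\ell}=(A_{N,\ell}^{(k)})_{k\in K}$, $1\leq\ell\leq L$, under the
following hypotheses.
\begin{itemize}
\item[(I)] The families $\bA_{N,1},\ldots,\bA_{N,L}$ are independent, and at
most one of them fails to be permutation invariant.
\item[(B)] The norms $\|A_{N,\ell}^{(k)}\|$ are almost surely bounded by a
constant.
\end{itemize}
Fix $n\geq2$ and $\ell_1,\ldots,\ell_n\in\{1,\ldots,L\}$ with
$\ell_r\neq\ell_{r+1}$ for $r<n$. Given degrees $d_r$, indices $k_r(s)\in K$
and \emph{coefficients} $D_{r,s}\in\cD_N$, set
\begin{equation}\label{eq:M}
M_r=D_{r,0}\,A_{N,\ell_r}^{(k_r(1))}\,D_{r,1}\cdots
A_{N,\ell_r}^{(k_r(d_r))}\,D_{r,d_r},
\qquad
\eps_N=\Delta\big[\mathring M_1\cdots\mathring M_n\big].
\end{equation}
Here is a convenient form of what we prove.

\begin{Th}\label{th:first}
Assume \textup{(I)} and \textup{(B)}. Suppose that the degrees in \eqref{eq:M}
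are bounded in $N$, and that the coefficients are random diagonal matrices
whose norms are bounded by a constant. They may depend in any way on
$\bA_{N,1},\ldots,\bA_{N,L}$. Then, for every $p\geq1$,
$\tr[(\eps_N\eps_N^*)^p]$ tends to zero in expectation and almost surely.
\end{Th}

Deterministic coefficients give \cite[Theorem 1.2]{ACDGM}. Coefficients
indexed by cacti give the main result \cite[Theorem 2.2]{ACDGM}, restated below
as Theorem~\ref{th:main}. We use the numbering of the May 2018 preprint
throughout.

\subsection{Method of proof}

Conjugate the family $\ell_1$ by the transposition of $i$ and $j$. This
preserves the law of an alternating word. If $\ell_n\neq\ell_1$, it turns the
$(i,i)$ entry of the word into the $(j,i)$ entry, up to terms involving shorter
words, and a typical entry of a bounded matrix is $O(N^{-1/2})$. We carry out
this computation for the moment of order $N$, the size of the matrices. At that
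order, an error $O(1/N)$ costs only a constant factor, and so does a maximum
over $2^N$ random variables. The second fact lets us take a supremum over the
coefficients, so their dependence on the matrices never has to be examined.

The ingredients have precedents. The induction is modeled on the
Schwinger--Dyson argument for Haar unitaries mentioned above. Bounding moments
through a transposition is in the spirit of Chatterjee's use of exchangeable
pairs \cite{Cha}, and of McKay's switchings \cite{McK}. Jekel and Kunnawalkam
Elayavalli \cite{JKE} obtained a uniform form of asymptotic freeness for Haar
unitaries by playing concentration of measure against the size of a net.

Section~\ref{sec:results} states the theorem of \cite{ACDGM} and two
extensions, Section~\ref{sec:examples} lists a few examples, and
Section~\ref{sec:proofs} gives the proofs, which use no result from the works
cited above.

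\section{Statements of results}\label{sec:results}

\subsection{Freeness with cactus coefficients}

A \emph{cactus-type monomial} $g$ is a finite connected directed graph $(V,E)$
with a root $o\in V$, in which each edge lies on exactly one simple cycle, each
simple cycle is directed, and each edge $e$ has a label
$(\ell(e),k(e))\in\{1,\ldots,L\}\times K$. Loops and multiple edges are
allowed. Its value at $\bA_N=(\bA_{N,1},\ldots,\bA_{N,L})$ is the diagonal
matrix with entries
$$
g(\bA_N)(i,i)=\sum_{\substack{\phi:V\to\{1,\ldots,N\}\\ \phi(o)=i}}\
\prod_{e=(v,w)\in E}A_{N,\ell(e)}^{(k(e))}\big(\phi(w),\phi(v)\big).
$$

\begin{Th}[{\cite[Theorem 2.2]{ACDGM}}]\label{th:main}
Assume \textup{(I)} and \textup{(B)}. In \eqref{eq:M}, let
$D_{r,s}=g_{r,s}(\bA_N)$, where the degrees, the indices and the cactus-type
monomials $g_{r,s}$ do not depend on $N$. Then, for every $p\geq1$,
$$\lim_{N\to\infty}\esp\,\tr\big[(\eps_N\eps_N^*)^p\big]=0.$$
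\end{Th}

\subsection{Generalizations}

Let $\cU_N=\{D\in\cD_N:\|D\|\leq1\}$. For a matrix $M$ and a scalar random
variable $Z$, put
$$
\delta(M)=\frac1N\sum_{i=1}^N|M(i,i)|,\qquad
\|Z\|_N=\big(\esp|Z|^N\big)^{1/N}.
$$
We regard $M_r=M_r(\bD)$ in \eqref{eq:M} as a function of the tuple
$\bD=(D_{r,s})$ of all $m=\sum_r(d_r+1)$ coefficients, and define
$$
\Theta_N=\sup_{\bD\in\cU_N^m}
\delta\big(\mathring M_1(\bD)\cdots\mathring M_n(\bD)\big).
$$
Theorems~\ref{th:first} and~\ref{th:main} are consequences of the following
estimate.

\begin{Th}\label{th:uniform}
Assume \textup{(I)}, and that all the matrices $A_{N,\ell}^{(k)}$ have norm at
most $1$. Then
$$\|\Theta_N\|_N\leq 2^n4^m\,a_n(N),$$
where $a_n(N)$ depends only on $n,L,N$ and tends to zero as $N\to\infty$.
\end{Th}

Unbounded matrices can be handled as well.

\begin{Prop}\label{prop:moments}
In Theorem~\ref{th:main}, hypothesis \textup{(B)} can be replaced by
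\begin{equation}\label{eq:moments}
\sup_N\,\esp\,\tr\big[\big(A_{N,\ell}^{(k)*}A_{N,\ell}^{(k)}\big)^q\big]<\infty
\qquad\text{for all $\ell$, $k$ and all integers $q\geq1$.}
\end{equation}
\end{Prop}

For families closed under adjoints, as they are taken to be in
\cite[Section 4.2]{ACDGM}, condition \eqref{eq:moments} is the special case of
the graph sum hypothesis of \cite[Proposition 2.3]{ACDGM} in which the graph is
a single cycle. So that proposition is recovered too.

Two by-products of the graph expansion are not recovered here, and neither is
part of Theorem~\ref{th:main}. One is the extension to general entrywise
products \cite[Proposition 2.4]{ACDGM}. The other is a polynomial rate of
convergence for fixed cactus coefficients: our bound on $a_n(N)$ decays only
like the inverse of an iterated logarithm.

\section{Examples}\label{sec:examples}

\begin{enumerate}
\item If $H_N$ is a Hermitian polynomial in the matrices and $\Im z>0$, then
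$\Delta[(z-H_N)^{-1}]$ has norm at most $1/\Im z$. It is therefore an
admissible coefficient in Theorem~\ref{th:first}, as is any diagonal
projection chosen after looking at the matrices.
\item Let $\Gamma$ have bounded entries and be constant on the blocks of a
partition of $\{1,\ldots,N\}$ into a bounded number of parts. The entrywise
product of $A$ and $\Gamma$ is then $\sum_{a,b}\gamma_{ab}Q_aAQ_b$, with
diagonal projections $Q_a$. By linearity, Theorem~\ref{th:first} covers such
block variance profiles.
\item In an Erd\H os--R\'enyi graph of bounded mean degree, the expected number
of closed walks of a given length from a given vertex is bounded. Its adjacency
matrix thus satisfies \eqref{eq:moments}.
\end{enumerate}

\section{Proof of the theorems}\label{sec:proofs}

\subsection{Preliminary lemma}

The function $\delta$ is a seminorm. Conjugation by a permutation matrix
commutes with $\Delta$, preserves $\delta$, and maps $\cU_N$ onto itself. For a
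matrix $M$ and vectors $u,w$ with Euclidean norms $|u|,|w|$, we have
\begin{equation}\label{eq:facts}
\delta(M)=\sup_{D\in\cU_N}|\tr(DM)|,\qquad
\delta(uw^*)\leq\frac{|u|\,|w|}N,\qquad
\frac1{N^2}\sum_{i,j}|M(j,i)|\leq\frac{\|M\|}{\sqrt N}.
\end{equation}
The two inequalities follow from Cauchy--Schwarz, the last one because
$\sum_{i,j}|M(j,i)|^2\leq N\|M\|^2$.

\begin{Lem}\label{lem:sup}
Let $F$ be a random continuous function on $\cD_N^m$ which is a seminorm in
each of its $m$ arguments. Then
$$
\Big\|\sup_{\bD\in\cU_N^m}F(\bD)\Big\|_N\leq
4^m\sup_{\bD\in\cU_N^m}\|F(\bD)\|_N.
$$
\end{Lem}

\begin{proof}
Let $\cE$ be the set of the $2^N$ diagonal matrices with entries $\pm1$. The
real and imaginary parts of an element of $\cU_N$ lie in the convex hull of
$\cE$. Treating one argument at a time, we get
$\sup_{\cU_N^m}F\leq2^m\max_{\cE^m}F$. Moreover,
\[
\esp\max_{\cE^m}F^N\leq\sum_{\bD\in\cE^m}\esp\,F(\bD)^N
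\leq2^{mN}\max_{\bD\in\cE^m}\|F(\bD)\|_N^N.\qedhere
\]
\end{proof}

\subsection{Alternating words}

Let $N\geq2$, and let $S_1,\ldots,S_L$ be independent uniform $N\times N$
permutation matrices.

\begin{Def}
An \emph{alternating word} of length $n\geq1$ is a product
$$W=X_1\cdots X_n,\qquad X_r=S_{\ell_r}Y_rS_{\ell_r}^*,$$
where $\ell_r\neq\ell_{r+1}$ for $r<n$, and the $Y_r$ are deterministic
matrices with $\|Y_r\|\leq1$ and $\Delta Y_r=0$. We let $a_n(N)$ be the
supremum of $\|\delta(W)\|_N$ over all alternating words of length at most $n$.
\end{Def}

\begin{Prop}\label{prop:words}
For every $n$, we have $a_n(N)\to0$ as $N\to\infty$.
\end{Prop}

\begin{proof}
Clearly $a_1(N)=0$. Let $n\geq2$ and assume that $a_{n-1}(N)\to0$. Take an
alternating word $W$ of length $n$ and put $x=\|\delta(W)\|_N$. We may suppose
that $x>0$.

\medskip\noindent\emph{Case 1: $\ell_1\neq\ell_n$.}
For $1\leq i,j\leq N$, let $v=e_i-e_j$, where $(e_i)$ is the standard basis.
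Then $|v|\leq\sqrt2$, and $T=I-vv^*$ is the permutation matrix exchanging $i$
and $j$ (the identity if $i=j$). Let $W^{ij}$ be obtained from $W$ by replacing
$S_{\ell_1}$ with $TS_{\ell_1}$ everywhere. It has the same law as $W$. The
factors $X_r$ with $\ell_r=\ell_1$ become $TX_rT$ and the others are unchanged.
Since $X_1$ is of the first kind and $X_n$ of the second,
$$
TW^{ij}=X_1T_1X_2T_2\cdots T_{n-1}X_n,\qquad T_r\in\{I,T\}.
$$
Write $W_r=X_1\cdots X_r$. Replacing $T_1,T_2,\ldots$ by $I$ one after the
other gives
\begin{equation}\label{eq:telescope}
TW^{ij}=W-\sum_{r=1}^{n-1}W_r\,vv^*R_r,\qquad\|R_r\|\leq1,
\end{equation}
where $R_r=X_{r+1}T_{r+1}\cdots X_n$ if $T_r=T$, and $R_r=0$ otherwise.

We draw two conclusions. First, $W^{ij}=TW^{ij}+vv^*W^{ij}$, so $W^{ij}-W$ is a
sum of $n$ matrices $uw^*$ with $|u|,|w|\leq\sqrt2$. By \eqref{eq:facts},
\begin{equation}\label{eq:lip}
\delta(W^{ij})\leq\delta(W)+\frac{2n}N.
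\end{equation}
Second, take the $(j,i)$ entry of \eqref{eq:telescope}. As $e_j^*T=e_i^*$ and
$|v^*R_re_i|\leq2$,
$$
|W^{ij}(i,i)|\leq|W(j,i)|+2\sum_{r=1}^{n-1}\big(|W_r(j,i)|+|W_r(j,j)|\big).
$$
Averaging over $i,j$ and using \eqref{eq:facts} again,
\begin{equation}\label{eq:G}
\frac1{N^2}\sum_{i,j}|W^{ij}(i,i)|\leq
G:=\frac{2n}{\sqrt N}+2\sum_{r=1}^{n-1}\delta(W_r).
\end{equation}

We now use, in this order, the equality in law of $W$ and $W^{ij}$ for each
pair $(i,j)$, the bounds \eqref{eq:lip} and \eqref{eq:G}, and the inequalities
of H\"older and Minkowski:
\begin{align*}
x^N=\frac1{N^2}\sum_{i,j}\esp\big[|W(i,i)|\,\delta(W)^{N-1}\big]
&=\frac1{N^2}\sum_{i,j}\esp\big[|W^{ij}(i,i)|\,\delta(W^{ij})^{N-1}\big]\\
&\leq\esp\Big[G\,\Big(\delta(W)+\frac{2n}N\Big)^{N-1}\Big]\\
&\leq\|G\|_N\Big(x+\frac{2n}N\Big)^{N-1}
\leq\|G\|_N\,x^{N-1}e^{2n/x}.
\end{align*}
The $W_r$ with $r<n$ are shorter alternating words, and so
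\begin{equation}\label{eq:case1}
x\,e^{-2n/x}\leq\|G\|_N\leq2n\big(N^{-1/2}+a_{n-1}(N)\big).
\end{equation}

\medskip\noindent\emph{Case 2: $\ell_1=\ell_n$.}
Then $n\geq3$. Put $S=S_{\ell_1}$, $W'=X_2\cdots X_{n-1}$ and
$F(D)=|\tr(SDS^*W)|$, so that $\delta(W)=\sup_{\cU_N}F$ by \eqref{eq:facts}.
Fix a deterministic $D\in\cU_N$ and let $Y=Y_nDY_1$, which has norm at most
$1$. By cyclicity of the trace, and since $S(\Delta Y)S^*\in\cU_N$,
$$
F(D)=|\tr(SYS^*W')|\leq\delta(S\mathring YS^*W')+\delta(W').
$$
Here $\frac12S\mathring YS^*W'$ and $W'$ are alternating words of lengths $n-1$
and $n-2$. Hence $\|F(D)\|_N\leq3a_{n-1}(N)$, and Lemma~\ref{lem:sup} gives
\begin{equation}\label{eq:case2}
x\leq12\,a_{n-1}(N).
\end{equation}

The right-hand sides of \eqref{eq:case1} and \eqref{eq:case2} do not depend on
$W$ and tend to zero. The function $x\mapsto xe^{-2n/x}$ is positive and
increasing on $(0,\infty)$. Therefore $x\to0$ uniformly in $W$, which completes
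the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{th:uniform}}

Say that $\bA_{N,2},\ldots,\bA_{N,L}$ are permutation invariant, and take
$S_1,\ldots,S_L$ independent of $\bA_N$. Let $\Theta_N'$ be the value of
$\Theta_N$ at the families $S_\ell\bA_{N,\ell}S_\ell^*$. Conjugating all the
families by one permutation matrix does not change $\Theta_N$. Thus $\Theta_N'$
is also its value at the families $S_1^*S_\ell\bA_{N,\ell}S_\ell^*S_1$.
Conditionally on $S_1,\ldots,S_L$, these have the joint law of $\bA_N$, by (I).
So it suffices to bound $\|\Theta_N'\|_N$. By conditioning on $\bA_N$, we may
do so with $\bA_N$ deterministic.

In the supremum defining $\Theta_N'$, substitute
$S_{\ell_r}D_{r,s}S_{\ell_r}^*$ for $D_{r,s}$. This is a bijection of
$\cU_N^m$, whence
$$
\Theta_N'=\sup_{\bD\in\cU_N^m}F(\bD),\qquad
F(\bD)=\delta\Big(S_{\ell_1}\mathring M_1(\bD)S_{\ell_1}^*\cdots
S_{\ell_n}\mathring M_n(\bD)S_{\ell_n}^*\Big),
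$$
where the $M_r(\bD)$ are formed from the deterministic matrices $\bA_N$. The
product is linear in each $D_{r,s}$. For fixed $\bD\in\cU_N^m$ it is $2^n$
times an alternating word, because $\|\mathring M_r(\bD)\|\leq2$.
Lemma~\ref{lem:sup} yields $\|\Theta_N'\|_N\leq4^m2^na_n(N)$, and
Proposition~\ref{prop:words} concludes. \qed

\subsection{Proof of Theorem~\ref{th:first}}

Since the degrees are bounded, we may rescale so that all matrices and
coefficients have norm at most $1$. Then $\|\eps_N\|\leq2^n$ and
$\delta(\eps_N)\leq\Theta_N$ for every outcome, however the coefficients were
chosen. As $\eps_N$ is diagonal,
$$
\tr\big[(\eps_N\eps_N^*)^p\big]=\frac1N\sum_i|\eps_N(i,i)|^{2p}
\leq2^{n(2p-1)}\,\Theta_N.
$$
By Theorem~\ref{th:uniform}, $\esp\,\Theta_N\leq\|\Theta_N\|_N\to0$. For
$\eta>0$, Markov's inequality gives
$\mathbb P(\Theta_N>\eta)\leq(\|\Theta_N\|_N/\eta)^N$. This is summable, so
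$\Theta_N\to0$ almost surely. \qed

\subsection{Proof of Theorem~\ref{th:main}}\label{sec:cactus}

By Theorem~\ref{th:first}, we only have to check that $\|g(\bA_N)\|$ is bounded
for each cactus-type monomial $g$. If $g$ has no edge, then $g(\bA_N)=I$.
Otherwise, choose a simple cycle $o=v_0,v_1,\ldots,v_t=o$ through the root,
numbered so that its $s$-th edge goes from $v_s$ to $v_{s-1}$, and let $B_s$ be
the matrix on that edge. Deleting these $t$ edges leaves cactus-type monomials
$g_0,\ldots,g_{t-1}$ rooted at $v_0,\ldots,v_{t-1}$. They are disjoint, since
otherwise a deleted edge would lie on a second simple cycle. Hence
$$
g(\bA_N)=\Delta\big[g_0(\bA_N)\,B_1\,g_1(\bA_N)\,B_2\cdots
g_{t-1}(\bA_N)\,B_t\big].
$$
By induction on the number of edges, $g(\bA_N)$ is obtained from $I$ and the
matrices on its edges by a fixed finite sequence of products and applications
of $\Delta$. Since $\|\Delta M\|\leq\|M\|$, its norm is bounded. (Allowing
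cycles that are not directed would only transpose some of the $B_s$, which does
not affect their norms.) \qed

\subsection{Proof of Proposition~\ref{prop:moments}}

For a random matrix $M$ and $q\geq1$, let $|M|=(M^*M)^{1/2}$ and
$\|M\|_{(q)}=(\esp\tr|M|^q)^{1/q}$. H\"older's inequality for Schatten norms
gives $\|MM'\|_{(q)}\leq\|M\|_{(2q)}\|M'\|_{(2q)}$. Also
$\|\Delta M\|_{(q)}\leq\|M\|_{(q)}$, because $\Delta M$ is the average of the
matrices $DMD$ over $D\in\cE$.

For $R>0$, replace each matrix $A$ of $\bA_N$ by
$A^R=A\,\mathbf 1_{[0,R]}(|A|)$. This operation commutes with conjugation by
permutation matrices, so the new families satisfy (I) and (B). We have
$\|A^R\|_{(q)}\leq\|A\|_{(q)}$ and
$\|A-A^R\|_{(q)}\leq\|A\|_{(2q)}^2/R$. By \eqref{eq:moments}, the pair
$(M,M^R)=(A,A^R)$ therefore satisfies, for every $q\geq1$,
$$
\sup_{N,R}\big(\|M\|_{(q)}+\|M^R\|_{(q)}\big)<\infty,\qquad
\lim_{R\to\infty}\sup_N\|M-M^R\|_{(q)}=0.
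$$
This property is preserved by linear combinations, products and $\Delta$. By
Section~\ref{sec:cactus}, it passes to $(\eps_N,\eps_N^R)$, where $\eps_N^R$ is
formed from the truncated matrices. Theorem~\ref{th:main} gives
$\|\eps_N^R\|_{(2p)}\to0$ for each fixed $R$, so
$$
\limsup_{N\to\infty}\|\eps_N\|_{(2p)}\leq\sup_N\|\eps_N-\eps_N^R\|_{(2p)}.
$$
Letting $R\to\infty$ finishes the proof. \qed

\end{document}
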